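# The aperiodic domino problem via Pascal's triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callard and Hellouin de Menibus proved that deciding whether a $\mathbb Z^d$-subshift contains an aperiodic configuration is $\Sigma^1_1$-complete, for sofic and effective subshifts when $d\ge3$ and for subshifts of finite type when $d\ge4$. We give a short elementary proof. One construction with five local rules covers all cases, and its analysis needs only Pascal's rule modulo 2.

## 1. Introduction

A *configuration* is a map $\xi:\mathbb Z^d\to A$, where $A$ is a finite alphabet. A *period* of $\xi$ is a nonzero vector $v$ such that $\xi(u+v)=\xi(u)$ for all $u$. A configuration with no period is *aperiodic*.

A *subshift* is the set of configurations avoiding a given family of finite patterns. It is *of finite type* (an SFT) if the family can be taken finite, and *effective* if it can be taken recursively enumerable. A *sofic* subshift is the image of an SFT under a letter-to-letter map. The *aperiodic domino problem* AD asks whether a subshift, presented in one of these three ways, contains an aperiodic configuration.

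**Theorem 1** (Callard and Hellouin de Menibus [2]). *AD is $\Sigma^1_1$-complete under many-one reductions*

1. *for sofic and for effective $\mathbb Z^d$-subshifts, for every $d\ge3$;*
2. *for $\mathbb Z^d$-SFTs, for every $d\ge4$.*

**Previous work.** In dimension 2, AD is only $\Pi^0_1$-complete, by Grandjean, Hellouin de Menibus and Vanier [4]. The case of $\mathbb Z^3$-SFTs is left open in [2], and it is not settled here.

The only proof of Theorem 1 that I know is the original one. It encodes the runs of a nondeterministic Turing machine in a Toeplitz subshift, and adds two transverse families of lines to handle the Toeplitz position of infinite level. Soficity then comes from the simulation theorem for effective subshifts [1, 3, 7]. The SFT case needs a second construction, which also uses a two-dimensional substitution, Mozes' theorem [9] and an auxiliary SFT of diagonals.

**What is new.** We prove all of Theorem 1 with one explicit SFT. The proof uses no simulation theorem, no substitution or Toeplitz structure, and no aperiodic tile set.

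Those tools serve to force a computation into every configuration, and for AD this is unnecessary. We start the computation from a seed that is allowed to be absent, and arrange that configurations without a seed have a period for a trivial reason. The same proof also gives hardness for binary sofic subshifts, and for SFTs on $\mathbb Z^3\times G$ for every nontrivial finitely generated group $G$ (Section 5).

**Credit.** The plan of reducing from one of Harel's recurrence problems, with each recurrence destroying further periods, comes from [2]. The use of lines in transverse directions goes back to [2] and [4, §4]. Rule (R3) below is Ledrappier's three-dot rule [8] with an on/off switch.

## 2. The problem we reduce from

Write $\mathbb N=\{0,1,2,\dots\}$. A *Wang tile* is a unit square with coloured sides. Two adjacent tiles *match* if they give their common side the same colour.

Let $T$ be a finite set of Wang tiles, let $a\in T$ and let $B\subseteq T$. A *recurrent tiling* for $(T,a,B)$ is a map $\tau:\mathbb N^2\to T$ such that adjacent tiles match, $\tau(0,0)=a$, and $\tau(x,0)\in B$ for infinitely many $x$.

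**Fact 2** (Harel [5, 6]). *Deciding whether $(T,a,B)$ has a recurrent tiling is $\Sigma^1_1$-hard.*

This is the starting point of [2], namely that a nondeterministic machine visits a given state infinitely often, written in the textbook encoding of machines by tiles. It says nothing about periods. The appendix proves it in exactly the form stated.

## 3. The construction

Fix $d\ge3$ and an instance $(T,a,B)$. Write the points of $\mathbb Z^d$ as $(x,y,z,w)$, with $x,y,z\in\mathbb Z$ and $w\in\mathbb Z^{d-3}$. When $d=3$ there is no $w$. Let $e_y$ and $e_z$ be the unit vectors in the $y$ and $z$ directions.

A configuration has five layers. The layer $t$ takes values in $T\sqcup\{\square\}$, where $\square$ is a blank. The layers $m,r,c,s$ take values in $\{0,1\}$. Let $X$ be the set of configurations that satisfy the following rules at every point.

* **(R0)** Each layer depends only on the coordinates shown:
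$$t(x,y),\qquad m(x),\qquad r(y),\qquad c(x,z),\qquad s(x,y,w).$$
* **(R1)** If $t(x,y)\in T$, then $t(x+1,y)$ and $t(x,y+1)$ lie in $T$ and match $t(x,y)$.
* **(R2)** If $m(x)=r(y)=1$, then $t(x,y)\in B$.
* **(R3)** $c(x,z)\equiv c(x+1,z)+m(x)\,c(x+1,z+1)\pmod 2$.
* **(R4)** If $s(x,y,w)=1$, then $t(x,y)=a$ and $r(y)=c(x,z)=1$.

Rule (R0) is local: it says that each layer agrees on neighbouring cells in every omitted direction. So $X$ is an SFT, computable from $(T,a,B)$. Let $Y$ be the sofic subshift obtained from $X$ by keeping only the layers $(c,s)$.

Informally, a seed $s=1$ starts a tiling of a quadrant, and $r$ selects its bottom row. The layer $m$ may mark the places where that row has a tile of $B$. At each mark, the sequence $c(x,\cdot)$ is replaced by a discrete antiderivative modulo 2, so that its period grows. For example:

```
after 0 marks   ... 1 1 1 1 1 1 1 1 ...
after 1 mark    ... 0 1 0 1 0 1 0 1 ...
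after 2 marks   ... 0 0 1 1 0 0 1 1 ...
after 3 marks   ... 0 0 0 1 0 0 0 1 ...
after 4 marks   ... 0 0 0 0 1 1 1 1 ...
```

## 4. The proof

**Lemma 3.** *If there is a recurrent tiling, then both $X$ and $Y$ contain an aperiodic configuration.*

*Proof.* Let $t$ be a recurrent tiling, extended by $\square$ outside $\mathbb N^2$. Define
$$m(x)=1\iff t(x,0)\in B,\qquad r(y)=1\iff y=0,\qquad s(x,y,w)=1\iff(x,y,w)=0.$$
Put $k(x)=\sum_{i<x}m(i)$. This function vanishes for $x\le0$, has increments $0$ or $1$, and is unbounded by recurrence. So it takes every value in $\mathbb N$. Define
$$c(x,z)=\binom{z}{k(x)}\bmod 2,$$
where $\binom zk=z(z-1)\cdots(z-k+1)/k!$ for all $z\in\mathbb Z$.

Rules (R0), (R1) and (R2) hold by definition. Rule (R3) is trivial when $m(x)=0$, and is Pascal's rule $\binom zk=\binom{z+1}{k+1}-\binom z{k+1}$ when $m(x)=1$. Rule (R4) holds because $t(0,0)=a$, $r(0)=1$ and $k(0)=0$. So the configuration lies in $X$.

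Suppose that $(c,s)$ has a period. The support of $s$ is the $z$-axis, so up to sign this period is $ne_z$ with $n\ge1$. Choose $x$ with $k(x)=n$. Then
$$c(x,0)=\binom0n=0\qquad\text{and}\qquad c(x,n)=\binom nn=1,$$
a contradiction. Hence $(c,s)\in Y$ is aperiodic, and therefore so is the whole configuration. ∎

**Lemma 4.** *If there is no recurrent tiling, then every configuration of $Y$ has a period. If moreover $d\ge4$, so does every configuration of $X$.*

*Proof.* Let $\xi=(t,m,r,c,s)\in X$.

*Case 1: $s$ is identically $0$.* Then $(c,s)$ has period $e_y$. Moreover no layer depends on $w$, so $\xi$ has a period if $d\ge4$.

*Case 2: $s$ takes the value $1$.* We show that $\xi$, and hence $(c,s)$, has a period. After a translation, $s=1$ at the origin, and so on the whole $z$-axis. Write $c_x=c(x,\cdot)\in\mathbb F_2^{\mathbb Z}$. By (R4) we have $t(0,0)=a$ and $r(0)=1$, and $c_0$ is the constant sequence $\mathbf 1$.

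By (R1), $t$ restricts to a tiling of $\mathbb N^2$. This tiling is not recurrent, so by (R2) the number $K=\sum_{x\ge0}m(x)$ is finite. Let $N>K$ be a power of $2$.

Let $S$ be the shift on $\mathbb F_2^{\mathbb Z}$, given by $(Su)(z)=u(z+1)$, and put $\Delta=I+S$. Then $\Delta\mathbf 1=0$, and (R3) reads $c_x=\Delta^{m(x)}c_{x+1}$. Consequently:

* if $x\ge0$, then $\Delta^{j}c_x=\mathbf 1$ for some $j\le K$;
* if $x<0$, then $c_x=\Delta^{j}\mathbf 1$ for some $j\ge0$.

In both cases $\Delta^Nc_x=0$. Since $N$ is a power of $2$, we have $\Delta^N=I+S^N$ over $\mathbb F_2$. Thus $S^Nc_x=c_x$ for every $x$. No other layer depends on $z$, so $\xi$ has period $Ne_z$. ∎

**Proof of Theorem 1.** By Fact 2 and Lemmas 3 and 4, the map $(T,a,B)\mapsto Y$ proves $\Sigma^1_1$-hardness for sofic subshifts when $d\ge3$. Likewise $(T,a,B)\mapsto X$ proves it for SFTs when $d\ge4$.

Hardness for effective subshifts follows, because a sofic presentation can be converted computably into an effective one. Enumerate the patterns $P$ for which, on some box containing the domain of $P$, no colouring that obeys the local rules projects to an extension of $P$. By compactness, these are exactly the patterns that do not occur in the sofic subshift.

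Finally, for an effective subshift, AD says that there exists $\xi:\mathbb Z^d\to A$ such that no enumerated pattern occurs in $\xi$ and
$$\forall v\ne0\ \ \exists u\quad \xi(u+v)\ne\xi(u).$$
This is one existential function quantifier followed by an arithmetical condition, so it is $\Sigma^1_1$. By the conversion above, this bound covers all three kinds of input. ∎

## 5. Two by-products

**Corollary 5.** *For every $d\ge3$, AD is $\Sigma^1_1$-complete for sofic subshifts of $\{0,1\}^{\mathbb Z^d}$.*

*Proof.* Replace $(c,s)$ by $b=c+s\bmod2$. Periods pass to images, so Lemma 4 still applies.

In the configuration of Lemma 3, the zeros of $b$ in the half-space $x\le0$ form exactly the $z$-axis. If $v$ is a period of $b$, then $b(\pm v)=b(0)=0$, and one of $\pm v$ lies in that half-space. So $v=\pm ne_z$ with $n\ge1$. The two values of $c$ that exclude this period in Lemma 3 occur at some $x>0$, where $b=c$. Hence $b$ is aperiodic. ∎

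The paper [2] closes by asking for conditions on a group that make AD $\Pi^0_1$-complete or $\Sigma^1_1$-complete. Call a configuration on a group aperiodic if its stabiliser under left translation is trivial.

**Corollary 6.** *Let $G$ be a nontrivial finitely generated group. Then AD for SFTs on $\mathbb Z^3\times G$ is $\Sigma^1_1$-hard. It is $\Sigma^1_1$-complete if $G$ has decidable word problem, for example if $G=\mathbb Z/2\mathbb Z$.*

*Proof.* Let $w$ range over $G$, and impose (R0) along a finite generating set. In Lemma 3, let $s$ be the indicator of the subgroup $\langle e_z\rangle$. A translation preserving this subgroup belongs to it, so the argument is unchanged.

In Case 1 of Lemma 4, the configuration is fixed by the nontrivial group $G$. Case 2 is unchanged. If the word problem is decidable, the upper bound is also unchanged. ∎

For SFTs on $\mathbb Z^3$ itself, the only step that fails is Case 1 of Lemma 4: a configuration of $X$ without a seed may be aperiodic.

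## Appendix: proof of Fact 2

This argument is classical [5, 6, 11] and is included only for completeness.

Let $L\subseteq\mathbb N$ be $\Sigma^1_1$. By Kleene's normal form [10, Ch. 16], there is a decidable predicate $R$ on finite sequences such that
$$n\in L\iff\exists f\in\mathbb N^{\mathbb N}\ \forall k\ \ R(n,f(0),\dots,f(k)).$$

**The machine.** We use nondeterministic Turing machines whose tape is indexed by $\mathbb N$ and drawn vertically. Cell $0$ holds an end marker $\triangleright$, which is never erased or written elsewhere, and from which the head always moves up. The other cells initially hold a blank symbol $\beta$. The head starts on cell $0$ in state $q_0$.

Given $n$, build a machine that works in stages $k=0,1,2,\dots$. In stage $k$ it guesses $f(k)$ in unary and tests $R(n,f(0),\dots,f(k))$. If the test fails, it halts. Otherwise it visits cell $0$ in a special state $q$, used at no other time, and begins the next stage. A run that never finishes some guess visits $q$ only finitely often. So $n\in L$ if and only if some run visits $q$ infinitely often.

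**The tiles.** Time runs from west to east. Let $T$ consist of the following tiles, where $\gamma$ ranges over tape symbols, $p$ ranges over states, and $*$ and $\circ$ are new colours.

| Tile | West | East | South | North |
|---|---|---|---|---|
| corner $a$ | $*$ | $(q_0,\triangleright)$ | $\circ$ | $*$ |
| initial | $*$ | $\beta$ | $*$ | $*$ |
| copy | $\gamma$ | $\gamma$ | $\circ$ | $\circ$ |
| transition $(p,\gamma)\to(p',\gamma',\uparrow)$ | $(p,\gamma)$ | $\gamma'$ | $\circ$ | $p'{\uparrow}$ |
| transition $(p,\gamma)\to(p',\gamma',\downarrow)$ | $(p,\gamma)$ | $\gamma'$ | $p'{\downarrow}$ | $\circ$ |
| arrival from below ($\gamma\ne\triangleright$) | $\gamma$ | $(p,\gamma)$ | $p{\uparrow}$ | $\circ$ |
| arrival from above | $\gamma$ | $(p,\gamma)$ | $\circ$ | $p{\downarrow}$ |

In a tiling of $\mathbb N^2$ with corner $a$, the rest of column $0$ consists of initial tiles. So the east side of column $0$ spells the initial machine configuration.

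Suppose that the west side of a column spells a machine configuration. The cell under the head must carry a transition tile, which forces the corresponding arrival tile next to it. Conversely, every arrival tile needs an adjacent transition tile pointing to it, since an arrival from below cannot occur in row $0$. All other tiles of the column are therefore copies, and its east side spells a successor configuration. Every successor can be obtained in this way.

Thus tilings with corner $a$ correspond exactly to infinite runs. Let $B$ be the set of tiles with west colour $(q,\triangleright)$. Then $(T,a,B)$ is computable from $n$, and it has a recurrent tiling if and only if $n\in L$. ∎
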